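\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Kin}{\mathcal{K}}
\newcommand{\HZ}{\mathcal{H}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\JB}{J_\bullet}
\newcommand{\KB}{K_\bullet}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\title{Soft limits do not determine Goldstone amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Arkani-Hamed, Rodina and Trnka that soft limits
and power counting fix the NLSM, DBI and special Galileon tree amplitudes.
For the NLSM it fails even if all hidden zeros are imposed, and for the special
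Galileon it fails even if locality is assumed. A local NLSM ansatz, with poles
of any order, is shown to have a unique solution.
\end{abstract}

\section{Introduction}

The tree amplitudes of the nonlinear sigma model (NLSM), of Dirac-Born-Infeld
theory (DBI) and of the special Galileon vanish to first, second and third order
respectively when one momentum goes to zero. Together with locality and
unitarity, this determines them \cite{cknt,soft}. Arkani-Hamed, Rodina and Trnka
\cite{art} conjectured that the soft limits alone suffice, so that locality and
unitarity would be consequences. We obtain two results:
\begin{itemize}
\item The conjecture is false for each of the three theories, for every
sufficiently large even number of legs.
\item For the NLSM it becomes true if overlapping poles are excluded.
No assumption on the order or the number of the poles is needed.
\end{itemize}

As in \cite{art}, the spacetime dimension is left unspecified. For an index set
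$I$ with $n=|I|=2m$, the amplitudes are rational functions on the complex vector
space $\Kin(I)$ with coordinates $s_{ij}=2p_i\cdot p_j$, subject to
\begin{equation}\label{eq:rel}
s_{ii}=0\qquad s_{ij}=s_{ji}\qquad \textstyle\sum_{j\in I}s_{ij}=0
\end{equation}
For $J\subseteq I$ let $s_J$ be the sum of the $s_{ij}$ over unordered pairs in
$J$. A \emph{channel} is a decomposition $I=J\sqcup K$ with $|J|,|K|$ odd and at
least $3$. We name it by either half, since $s_J=s_K$. For the NLSM the set $I$
is cyclically ordered and only \emph{planar} channels are admitted, meaning that
$J$ is an interval. Two channels are \emph{compatible} if a half of one is
disjoint from a half of the other. A \emph{fraction} is an expression
\begin{equation}\label{eq:frac}
\frac{N}{s_{J_1}\cdots s_{J_r}}
\end{equation}
with $N$ a polynomial and $J_1,\ldots,J_r$ channels, repetitions allowed.
It is \emph{local} if these channels are pairwise compatible. The quartic tree
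graphs correspond to sets of $m-2$ distinct, pairwise compatible channels.

A function has \emph{soft order} $\sigma$ at the leg $i$ if it is
$O(p_i^\sigma)$, see Section \ref{sec:prelim}. Soft order $1$ is called an
\emph{Adler zero}. Set $\sigma=1,2,3$ for the NLSM, DBI and the special Galileon
respectively. The \emph{ansatz} is the span of the fractions with
\[
r=m-2\qquad\qquad \text{$N$ homogeneous of degree $\sigma(m-1)$}
\]
The strong conjecture in \cite{art} is that the multiples of the amplitude are
the only elements of the ansatz with soft order $\sigma$ at $n-1$ legs.\footnote{%
Repeated and incompatible poles are explicitly allowed in \cite{art}.
We use odd channels only. Our counterexamples remain counterexamples if more
channels are admitted.}
The weak claim in \cite{art} is the same statement for the smaller ansatz in
which every denominator is that of a quartic graph.

\begin{theorem}\label{thm:main}
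In each of the following cases, with $n$ even, the ansatz contains a function
that has soft order $\sigma$ at all $n$ legs and is not a multiple of the
amplitude:
\begin{itemize}
\item[(a)] NLSM, $n\geq 300\,000$. The function can be taken cyclically invariant.
\item[(b)] NLSM, $n$ sufficiently large. The function can be taken cyclically
invariant and vanishing on every hidden zero.
\item[(c)] DBI, $n\geq 28$. The function can be taken to have only simple poles.
\item[(d)] Special Galileon, $n\geq 30$. The function can be taken to have only
the denominators of quartic graphs.
\end{itemize}
So the strong conjecture fails in all three theories, and the weak claim fails
for the special Galileon.
\end{theorem}

The functions in (a) and (b) necessarily contain incompatible poles, by the case
$d=m-1$ of our second result.

\begin{theorem}\label{thm:local}
Let $n=2m\geq4$. Let $f\neq0$ be a sum of local planar fractions whose numerators
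have degree at most $d$. If $f$ has an Adler zero at $2d+1$ legs, then $d=m-1$.
If moreover $n\geq6$, then $f$ is a constant multiple of the NLSM amplitude.
\end{theorem}

The strong conjecture was verified in \cite{art} for the NLSM at $n=8$.
Rodina \cite{rodina} treated the weak claim for the NLSM and DBI by double soft
expansions, and left the strong conjecture open. Theorem \ref{thm:local} extends
his NLSM result to poles of arbitrary order and to arbitrary mass dimension.
Hidden zeros were discovered in \cite{zeros}, and they imply the Adler zero.
Rodina, Sellaroli and Ni \cite{rsn} recently proved that they force locality in
$\mathrm{Tr}(\phi^3)$ theory for all $n$, allowing repeated and incompatible poles, and
named the NLSM as a next case. Theorem \ref{thm:main}(b) says that the NLSM
analogue is false. A failure of hidden zeros to fix a nonlocal NLSM ansatz was
seen earlier for one-loop integrands \cite{br}.

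\begin{remark}
The bounds on $n$ are not optimized. The functions in (a) and (b) have poles of
high order, as the conjecture permits. Those in (c) and (d) are not permutation
invariant, which the conjecture does not require. Permutation invariant
counterexamples to the strong conjecture are in Appendix \ref{app:sym}.
\end{remark}

Our method for Theorem \ref{thm:local} is taken from N\"utzi and Reiterer
\cite{nr}, who used it to prove differential identities for Yang-Mills and
gravity amplitudes. One works on a linear kinematic space, removes the poles by
induction on $n$, and disposes of the remaining polynomial by a vanishing lemma.
In \cite{nr} the residues are known from factorization. Here factorization is not
given, and the induction has to supply it:
\begin{enumerate}
\item Along a three-particle pole, the leading coefficient is a linear function
of the three-particle invariants with coefficients of lower multiplicity.
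Double soft limits relate these coefficients and fix them up to one constant.
\item A function without three-particle poles has no poles at all.
It is then zero by the vanishing lemma, Lemma \ref{lem:vanish}.
\end{enumerate}
What drives this induction is the rule that one factor $s_{ij}$ in the numerator
pays for at most two units of soft order. Theorem \ref{thm:main} is proved by
constructing functions of a bounded number of legs that break this rule, and
multiplying them by polynomials in the other legs. For DBI and the special
Galileon they are explicit. For the NLSM they come from a dimension count:
there are more than $20$ times as many labeled forests on $10$ vertices as on $9$.

We do not know whether the NLSM has a counterexample with only simple poles,
whether (d) can be made permutation invariant, or at which $n$ the conjecture
first fails.

\section{Preliminaries}\label{sec:prelim}

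\hd{Soft subspaces.}
The space $\Kin(I)$ is defined by \eqref{eq:rel} for odd $|I|$ as well.
If $|I|\geq4$ and $i$ is fixed, the only linear relation among the $s_{ij}$ with
$j\neq i$ is that their sum is zero. Set
\[
\Sigma_i=\{s_{ij}=0\text{ for all }j\}\;\simeq\;\Kin(I\setminus i)
\]
This is the origin if $n=4$. No channel vanishes identically on $\Sigma_i$.
Soft order $\sigma$ at $i$ means membership in $\mathfrak m_i^\sigma$, where
$\mathfrak m_i$ is the maximal ideal of the local ring along $\Sigma_i$,
generated by the $s_{ij}$. Soft orders add under multiplication and are not
affected by dividing by a channel.

\hd{Membership in the ansatz.}
Suppose $f$ is homogeneous of degree $\sigma(m-1)-(m-2)$ and is a sum of fractions
with numerators of degree at most $\sigma(m-1)$. Then $f$ is in the ansatz.
To see this, keep the homogeneous parts of the correct degree, and multiply
numerators and denominators by channels as needed.

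\hd{Planar coordinates.}
For $I=\mathbb Z/n$ set $X_{ab}=s_{\{a,\ldots,b-1\}}$. Then $X_{ab}=X_{ba}$ and
$X_{aa}=X_{a,a+1}=0$. The other $X_{ab}$ are indexed by the diagonals of an
$n$-gon and form a coordinate system on $\Kin(I)$. We have
\begin{equation}\label{eq:sx}
s_{ij}=X_{i,j+1}+X_{i+1,j}-X_{ij}-X_{i+1,j+1}
\end{equation}
and $\Sigma_i$ is given by $X_{ic}=X_{i+1,c}$ for all $c$. The planar channels
are the diagonals with $a-b$ odd. Since $X_{ic}$ and $X_{i+1,c}$ have opposite
parity, \emph{distinct planar channels restrict to distinct coordinates on
$\Sigma_i$}.

A sum $f$ of planar fractions is a Laurent polynomial in the $X_{ab}$. Let
$\nu(f)$ be the maximum, over its monomials, of the sum of the positive exponents.
This is the least possible bound on the degrees of the numerators, and
$\nu(fg)\leq\nu(f)+\nu(g)$. We call $f$ \emph{local} if each of its monomials is.
It is equivalent that $f$ be a sum of local planar fractions.

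\hd{Hidden zeros.}
Removing two nonadjacent legs $a,b$ leaves two nonempty intervals $T,T'$.
The hidden zero $\HZ_{ab}$ is the subspace where $s_{ij}=0$ for all $i\in T$ and
$j\in T'$. No planar channel vanishes identically on it.\footnote{%
Eliminate the leg $b$. Then $\HZ_{ab}$ has as coordinates the $s_{ij}$ with
$i,j\neq b$ that do not link $T$ to $T'$, subject only to their sum being zero.
For a planar channel $J\not\ni b$, the form $s_J$ is the sum of a nonempty proper
subset of these coordinates.}
Note that $\Sigma_i\subseteq\HZ_{i-1,i+1}$.

\hd{The amplitudes.}
We use the following standard facts, see \cite{knt,cknt}. For $n\geq6$ the
color-ordered NLSM amplitude $A_I$ is local, satisfies $\nu(A_I)\leq m-1$, has an
Adler zero at every leg, and has a pole of order exactly one along every planar
channel. The DBI and special Galileon amplitudes are permutation invariant.

\hd{Forests.}
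Let $F_k$ be the number of forests on $k$ labeled vertices. By Cayley's formula,
$F_k=\sum_{j=1}^k\binom{k-1}{j-1}j^{j-2}F_{k-j}$ with $F_0=1$. The values for
$k=1,\ldots,10$ are \cite{oeis}
\[
1,\;2,\;7,\;38,\;291,\;2932,\;36961,\;561948,\;10026505,\;205608536
\]
A theorem of R\'enyi \cite{renyi} says that
\begin{equation}\label{eq:renyi}
F_k/k^{k-2}\to\sqrt e\qquad\text{as }k\to\infty
\end{equation}

\section{Some functions with excess soft order}

Each function in this section has a total soft order that exceeds twice the
degree of its numerators. We take $n\geq8$.

\begin{lemma}\label{lem:lambda}
For distinct legs $a,b,c,d$ set
\[
\Lambda=\frac{s_{ab}+s_{ac}+s_{ad}}{s_{abc}\,s_{abd}\,s_{acd}\,s_{bcd}}
\]
Then $\Lambda$ has an Adler zero at $a$. It is a sum of fractions with constant
numerators and three poles each.
\end{lemma}
\begin{proof}
The numerator is in $\mathfrak m_a$ and equals
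$\frac12(s_{abc}+s_{abd}+s_{acd}-s_{bcd})$.
\end{proof}

\begin{lemma}\label{lem:gamma}
For distinct legs $a,b,1,2,3$ set
\[
\Gamma=\det\begin{pmatrix}
s_{a1}&s_{b1}&s_{a1}s_{b1}/s_{ab1}\\
s_{a2}&s_{b2}&s_{a2}s_{b2}/s_{ab2}\\
s_{a3}&s_{b3}&s_{a3}s_{b3}/s_{ab3}
\end{pmatrix}
\]
Then $\Gamma\neq0$. It has soft order $3$ at $a$ and at $b$, and soft order $1$
at each of $1,2,3$. It is a sum of three fractions with numerators of degree $4$
and one pole each.
\end{lemma}
\begin{proof}
The ten invariants of the five legs are linearly independent, so the residue
along $s_{ab1}=0$ is nonzero. The $j$-th row is in $\mathfrak m_j$. Next,
\[
\frac{s_{aj}s_{bj}}{s_{abj}}-s_{aj}=-\frac{s_{aj}(s_{aj}+s_{ab})}{s_{abj}}
\;\in\;\mathfrak m_a^2
\]
Subtract the first column from the third. The first column is in $\mathfrak m_a$
and the third is now in $\mathfrak m_a^2$, hence $\Gamma\in\mathfrak m_a^3$.
Exchanging $a$ and $b$ only changes the sign of $\Gamma$.
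\end{proof}

For the NLSM, fix $k$ and let $n\geq6k+8$. For distinct
$\alpha,\beta\in\{1,\ldots,k\}$ set
\[
B_{\alpha\beta}=B_{\beta\alpha}=X_{6\alpha,6\beta}\qquad\qquad
Z^\pm_{\alpha\beta}=X_{6\alpha\pm1,6\beta}
\]
These are distinct coordinates. The $Z^\pm_{\alpha\beta}$ are planar channels
with at least five legs on each side. Let $G$ be the set of the $2k$ legs
$6\alpha-1$ and $6\alpha$. Let $\pi^\pm_\alpha$ be the substitution
\[
B_{\alpha\beta}\mapsto Z^\pm_{\alpha\beta}\qquad\text{for all }\beta\neq\alpha
\]
On $\Sigma_{6\alpha-1}$ we have $B_{\alpha\beta}=Z^-_{\alpha\beta}$, and on
$\Sigma_{6\alpha}$ we have $B_{\alpha\beta}=Z^+_{\alpha\beta}$. So a function of
$B$ and $Z$ that is annihilated by all $\pi^\pm_\alpha$ has an Adler zero at
every leg in $G$. We view the $B_{\alpha\beta}$ as the edges of the complete
graph on $\{1,\ldots,k\}$.

\begin{lemma}[Forest lemma]\label{lem:forest}
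Let $k=10$. There is a nonzero polynomial $g$ in the $B$ and the $1/Z$,
homogeneous of degree $-148\,500$, with $\nu(g)\leq9$ and $\pi^\pm_\alpha g=0$
for all $\alpha$ and both signs.
\end{lemma}
\begin{proof}
Set $h=3300$. To each of the $45$ edges $\ell=\{\alpha,\beta\}$ belong four
variables $1/Z^\pm_{\alpha\beta}$ and $1/Z^\pm_{\beta\alpha}$. Define:
\begin{itemize}
\item $U_\ell$, the span of the monomials of degree $h$ in these four variables.
Its dimension is $u=\binom{h+3}{3}$.
\item $E_\ell$, the span of $B_\ell$ times the monomials of degree $h+1$ that
contain all four variables. Its dimension is $\binom h3=\theta u$, where
$1-9/h\leq\theta\leq1$.
\end{itemize}
Replacing $B_\ell$ by any of its four $Z$ maps $E_\ell$ into $U_\ell$. Set
\[
V=\bigoplus_F V_F\qquad\qquad
V_F=\bigotimes_{\ell\in F}E_\ell\otimes\bigotimes_{\ell\notin F}U_\ell
\]
where $F$ runs over the forests on the ten vertices. Every element of $V$ has
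degree $-45h$ and $\nu\leq9$. The substitution $\pi^\pm_\alpha$ maps $V_F$ into
$V_{F'}$, where $F'$ is $F$ with the edges at $\alpha$ deleted. So each of the
$20$ substitutions has rank at most $u^{45}F_9$, and
\[
20\,F_9=200\,530\,100
\]
On the other hand $\theta^9\geq1-81/h>0.9754$, and so
\[
u^{-45}\dim V\;\geq\;\theta^9F_{10}\;>\;200\,550\,000
\]
Hence the $20$ kernels have a nonzero intersection.
\end{proof}

For hidden zeros we also require invariance under $B_\ell\mapsto B_\ell+t$,
simultaneously for all $\ell$. This is the $\delta$-shift of \cite{zeros},
restricted to our variables.

\begin{lemma}[Forest lemma, shift invariant version]\label{lem:shift}
If $k$ is large enough, then there is a nonzero homogeneous polynomial $P$ in $B$
and $Z$, of degree at most $k-1$ in $B$, that is shift invariant and satisfies
$\pi^\pm_\alpha P=0$ for all $\alpha$ and both signs.
\end{lemma}
\begin{proof}
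We work over the field $\C(Z)$. At the end one clears denominators and takes a
nonzero homogeneous component, which preserves all conditions.

Consider the span of the monomials $B^F=\prod_{\ell\in F}B_\ell$ with $F$ a forest.
The operator $\sum_\ell\partial/\partial B_\ell$ maps it into the span of the
$B^F$ with at most $k-2$ edges. Its kernel $V_0$ therefore has dimension at least
$k^{k-2}$, the number of spanning trees. The elements of $V_0$ are shift invariant.

For $P\in V_0$, the polynomial $\pi^\pm_\alpha P$ is a combination of the $B^F$
with $\alpha$ isolated in $F$. Call the coefficients $\lambda^\pm_\alpha(F)$.
We impose the following linear conditions:
\begin{itemize}
\item If $F$ has exactly one isolated vertex $\alpha$, then
$\lambda^+_\alpha(F)=\lambda^-_\alpha(F)=0$.
\item If $F$ has several, then $\lambda^+_\alpha(F)=0$ for just one of them.
\end{itemize}
These imply that all $\lambda^\pm_\alpha(F)$ vanish, by downward induction on the
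number of edges. In fact, let $\alpha\neq\beta$ be isolated in $F$, let
$\varepsilon,\eta$ be signs, and set
$\Delta=Z^\varepsilon_{\alpha\beta}-Z^\eta_{\beta\alpha}$. Shifting by $-\Delta$
gives
\[
(\pi^\varepsilon_\alpha P)\big(B_{\beta\gamma}=Z^\eta_{\beta\gamma}+\Delta;\;B_\ell\big)
=
(\pi^\eta_\beta P)\big(B_{\alpha\gamma}=Z^\varepsilon_{\alpha\gamma}-\Delta;\;B_\ell-\Delta\big)
\]
where $\gamma$ runs over the other vertices and $\ell$ over the edges among them.
Compare the coefficients of $B^F$. Up to terms that belong to forests strictly
containing $F$, which are zero by induction, this reads
$\lambda^\varepsilon_\alpha(F)=\lambda^\eta_\beta(F)$. The claim follows.

A forest with $t$ isolated vertices contributes at most
$2t-3\binom t2+4\binom t3$ conditions. This expression is $0,2,1,1,6$ for
$t=0,\ldots,4$ and is positive for larger $t$. The sum of $\binom tj$ over all
forests is $\binom kjF_{k-j}$. By \eqref{eq:renyi}, the resulting bound on the
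number of conditions, divided by $k^{k-2}$, tends to
\[
\sqrt e\,\Big(\frac2e-\frac3{2e^2}+\frac2{3e^3}\Big)=0.93\ldots<1
\]
So for large $k$ there are fewer conditions than $\dim V_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (a)]
Take $g$ from Lemma \ref{lem:forest}. Let $Q$ be the product of the $s_{ij}$ over
a perfect matching of $I\setminus G$, so $\deg Q=m-10$. Set
\[
f=gQ/X_{14}^M\qquad\qquad M=m-148\,511\geq2
\]
Then $f$ is homogeneous of degree $1$ and $\nu(f)\leq9+(m-10)=m-1$, so $f$ is in
the ansatz. It has an Adler zero at the legs in $G$ because of $g$, and at the
other legs because of $Q$.

The function $g$ does not involve $X_{14}$, and no $s_{ij}$ is proportional to a
channel. So $f$ has a pole of order $M$ along $X_{14}$, and this is its only
three-particle pole. The sum of $f$ over all cyclic rotations therefore still has
a pole of order $M\geq2$ along $X_{14}$. It is not a multiple of $A_I$.
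\end{proof}

\begin{proof}[Proof of (b)]
Fix $k$ and $P$ as in Lemma \ref{lem:shift}. Let $g$ be $P$ divided by a power of
the product of all $Z$, large enough that $\nu(g)\leq k-1$. With $c=6k+6$ and
$c'=6k+8$ set
\[
W_\alpha=\frac{X_{6\alpha-1,c}-X_{6\alpha+1,c}-X_{6\alpha-1,c'}+X_{6\alpha+1,c'}}
{X_{6\alpha-1,c}\,X_{6\alpha+1,c}\,X_{6\alpha-1,c'}\,X_{6\alpha+1,c'}}
\]
The four variables are planar channels with at least five legs on each side, and
$\nu(W_\alpha)=0$. Let $Q$ be the product of the $s_{ij}$ over the $m-k$ pairs
that are antipodal in the cyclic order of $I\setminus G$. Set
\[
f=g\,W_1\cdots W_k\,Q/X_{14}^M
\]
with $M$ chosen so that $f$ has degree $1$. The degrees of $g$ and $W_\alpha$ do
not depend on $n$, so $M\geq2$ for large $n$. We have $\nu(f)\leq m-1$, so $f$ is
in the ansatz. Consider a hidden zero with intervals $T,T'$. Up to exchanging
them, there are three cases:
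\begin{itemize}
\item Both $T\setminus G$ and $T'\setminus G$ are nonempty. The antipode of a leg
in the smaller of these sets lies in the other one. So a factor of $Q$ vanishes.
\item $T$ is a single leg $i\in G$. By \eqref{eq:sx}, the difference
$X_{ib}-X_{i+1,b}$ is the same for all $b\neq i,i+1$. So for some $\alpha$ and
some sign, $B_{\alpha\beta}=Z^\pm_{\alpha\beta}+t$ with $t$ independent of
$\beta$. Then $P$ vanishes, by shift invariance and $\pi^\pm_\alpha P=0$.
\item $T=\{6\alpha-1,6\alpha\}$. By \eqref{eq:sx}, the numerator of $W_\alpha$
is, up to sign, the sum of the $s_{ij}$ with $i\in T$ and
$j\in\{c,c+1\}\subseteq T'$. So $W_\alpha$ vanishes.
\end{itemize}
Thus $f$ vanishes on every hidden zero, hence on every $\Sigma_i$. Now sum over
cyclic rotations as in (a).
\end{proof}

\begin{proof}[Proof of (c)]
Choose four disjoint quadruples of legs. Let $\Lambda_1,\ldots,\Lambda_4$ be the
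functions of Lemma \ref{lem:lambda}, with Adler zeros at $a_1,\ldots,a_4$. Choose
a cycle through all $n$ legs that contains the edges $a_1a_2$ and $a_3a_4$, and
let $Q$ be the product of the $s_{ij}$ over its other $n-2$ edges. Let $D$ be a
product of $m-14$ further distinct three-particle channels. Then
\[
f=\Lambda_1\Lambda_2\Lambda_3\Lambda_4\,Q/D
\]
has soft order $2$ at every leg. It is a sum of fractions with numerators of
degree $2(m-1)$ and with $12+(m-14)=m-2$ poles. No linear factor of its numerator
is proportional to a channel, since each vanishes on some $\Sigma_i$. So $f$ has
simple poles along exactly $m+2$ of the $\binom n3$ three-particle channels.
It is not permutation invariant, hence not a multiple of the amplitude.
\end{proof}

\begin{proof}[Proof of (d)]
For a set $J=\{a,b,1,2,3\}$ of five legs let
\[
\Psi_J=\Gamma\,s_{12}s_{13}s_{23}/s_J
\]
By Lemma \ref{lem:gamma}, this has soft order $3$ at all five legs. It is a sum of
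fractions with numerators of degree $7$ and denominators $s_{abj}s_J$. Partition
$I$ into six such sets $J_1,\ldots,J_6$ and $m-15$ pairs $\{x_l,y_l\}$. Set
$T_0=J_1\cup J_2\cup J_3$ and $T_l=T_{l-1}\cup\{x_l,y_l\}$, and
\[
f=\frac{\Psi_{J_1}\cdots\Psi_{J_6}}{s_{T_0}}\;\prod_{l=1}^{m-15}\frac{s_{x_ly_l}^3}{s_{T_l}}
\]
This has soft order $3$ at every leg. It is a sum of $3^6$ fractions with
numerators of degree $42+3(m-15)=3(m-1)$. Each denominator consists of
$12+1+(m-15)=m-2$ distinct, pairwise compatible channels, so it belongs to a
quartic graph. Finally, $f$ is nonzero and changes sign when the legs $a,b$ of
$J_1$ are exchanged. So it is not a multiple of the amplitude.
\end{proof}

\section{Kinematic variables along a pole}

We turn to Theorem \ref{thm:local}. From here on all channels are planar and
$n\geq6$. For a channel $I=J\sqcup K$ we write $\JB=J\sqcup\{\bullet\}$ and
$\KB=K\sqcup\{\bullet\}$, with the induced cyclic orders. Forgetting the $s_{ik}$
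with $i\in J$ and $k\in K$ defines linear maps from the hyperplane $s_J=0$ to
$\Kin(\JB)$ and to $\Kin(\KB)$. We denote the two images of a point by $q$ and $z$.

\begin{lemma}\label{lem:lead}
Let $f$ be local with $\nu(f)\leq d$ and with a pole of order $r\geq1$ along $J$.
Its leading coefficient $R=(s_J^rf)|_{s_J=0}$ is a nonzero sum of fractions with
numerators of degree at most $d$. Their denominators are products of pairwise
compatible channels of $\JB$ and $\KB$, along each of which $f$ has a pole. If $f$
has an Adler zero at $i$, then $R$ vanishes on $\Sigma_i\cap\{s_J=0\}$.
\end{lemma}
\begin{proof}
The function $R$ consists of the monomials of $f$ with exponent $-r$ in $s_J$,
with that factor removed. Their other poles are compatible with $J$, so each has
a half strictly contained in $J$ or in $K$. Distinct channels restrict to
distinct coordinates on $\Sigma_i$. Hence $s_J^rf$ is regular at the generic point
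of $\Sigma_i\cap\{s_J=0\}$, and it vanishes on $\Sigma_i$.
\end{proof}

We use two parametrizations of the hyperplane $s_J=0$. In both, the remaining
$s_{ij}$ are recovered by solving \eqref{eq:rel}.

\hd{General channels.}
Fix $j\in J$ and $x\in K$, and set $y_{ik}=s_{ik}$ for $i\in J\setminus j$ and
$k\in K\setminus x$. Then $(q,z,y)$ is a linear parametrization of the hyperplane,
and for $i\in J\setminus j$ and $k\in K\setminus x$ the soft subspaces meet it in
\begin{equation}\label{eq:gen}
\begin{aligned}
\Sigma_i&:\quad q\in\Sigma_i,\quad y_{ik'}=0\text{ for all }k'\\
\Sigma_k&:\quad z\in\Sigma_k,\quad y_{i'k}=0\text{ for all }i'\\
\Sigma_j&:\quad q\in\Sigma_j,\quad s_{\bullet k'}(z)=\textstyle\sum_{i'}y_{i'k'}
\text{ for all }k'\in K\setminus x
\end{aligned}
\end{equation}

\hd{Triples.}
A \emph{triple} is a set $J=\{a,b,c\}$ of three consecutive legs, named in any
order. Set $u_k=s_{ak}$ and $v_k=s_{bk}$ for $k\in K$. Then $(u,v,z)$ is a linear
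parametrization of the hyperplane, with $s_{bc}=\sum u_k$ and $s_{ac}=\sum v_k$.
For $k\in K$ the soft subspaces meet it in
\begin{equation}\label{eq:tri}
\begin{aligned}
\Sigma_k&:\quad z\in\Sigma_k,\quad u_k=v_k=0\\
\Sigma_a&:\quad u=0,\quad\textstyle\sum v_l=0\\
\Sigma_b&:\quad v=0,\quad\textstyle\sum u_l=0\\
\Sigma_c&:\quad\textstyle\sum u_l=\sum v_l=0,\quad s_{\bullet l}(z)=u_l+v_l
\text{ for all }l\in K
\end{aligned}
\end{equation}

By Lemma \ref{lem:lead}, the leading coefficient is a polynomial in $y$,
respectively in $(u,v)$. This is false for nonlocal functions. Functions without
poles are handled by the next lemma, whose proof uses a variant of the rescaling
shift in \cite{soft}.

\begin{lemma}[Vanishing lemma]\label{lem:vanish}
Let $n\geq6$ be even. A polynomial $p$ on $\Kin(I)$ of degree at most $d$ with an
Adler zero at $2d+1$ legs is zero.
\end{lemma}
\begin{proof}
Since $n$ is even, we may assume that $n$ is not one of these legs. Identify
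$\Kin(I)$ with the symmetric $(n-1)\times(n-1)$ matrices $s$ with zero diagonal
and $\mathbf1^Ts\mathbf1=0$. Suppose $w\in\C^{n-1}$ has distinct nonzero entries and
\begin{equation}\label{eq:w}
\mathbf1^Tsw=0\qquad\qquad w^Tsw=0
\end{equation}
Then $s_{ij}(t)=(1-w_it)(1-w_jt)s_{ij}$ is a curve in $\Kin(I)$ that meets
$\Sigma_i$ at $t=1/w_i$. The polynomial $p(s(t))$ has degree at most $2d$ and has
$2d+1$ roots, so $p(s)=0$.

It remains to show that such a $w$ exists for an open set of $s$. Fix any $w$
with distinct nonzero entries. Choose nonzero vectors $\phi,\psi$ orthogonal to
$\mathbf1$ and $w$, supported on $\{2,3,4\}$ and $\{1,3,4\}$ respectively. Then
$\phi_2\neq0$ and $\psi_1\neq0$, so they are independent. With $e_1,e_2$ the first
two standard basis vectors, the matrix
\[
s=e_1\phi^T+\phi e_1^T+e_2\psi^T+\psi e_2^T
\]
lies in $\Kin(I)$ and satisfies \eqref{eq:w}. The gradients of the two equations
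with respect to $w$ are $\phi+\psi$ and $2(w_1\phi+w_2\psi)$, which are
independent. Now apply the implicit function theorem.
\end{proof}

\section{Three-particle poles}

In this section, and in Lemma \ref{lem:key} below, we assume that Theorem
\ref{thm:local} holds for fewer than $n$ legs. We fix $d$ and a set $L\subseteq I$
with $|L|=2d+1$. Legs outside $L$ are called \emph{spectators}, and there is at
least one. Let $\Sol$ be the vector space of local $f$ with $\nu(f)\leq d$ that
have an Adler zero at every leg in $L$.

Suppose $g\neq0$ is a local function on a smaller index set $I'$, with an Adler
zero at every leg in $L'\subseteq I'$. We call the pair $(g,L')$
\emph{exceptional} if $|L'|>2\nu(g)$. The induction hypothesis gives:
\begin{equation}\label{eq:ih}
\parbox{0.8\textwidth}{\emph{If $(g,L')$ is exceptional, then $L'$ omits at most
one leg of $I'$, and $g$ is a multiple of $A_{I'}$ unless $|I'|=4$.}}
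\end{equation}

\begin{lemma}\label{lem:ear}
Suppose $f\in\Sol$ has a pole along a triple $J=\{a,b,c\}$ with $a,b\in L$.
Then its leading coefficient is
\[
R=\gamma\,s_{ac}+\gamma'\,s_{bc}
\]
where $\gamma,\gamma'$ are local functions on $\Kin(\KB)$ with $\nu\leq d-1$ and
with an Adler zero at every leg in $L\cap K$.
\end{lemma}
\begin{proof}
Expand $R$ in monomials in $(u,v)$. Consider a monomial of degree $e\geq1$ that
involves $e'$ distinct legs of $L$ and has a nonzero coefficient. This coefficient
is local with $\nu\leq d-e$. By \eqref{eq:tri} it has an Adler zero at the other
$|L\cap K|-e'$ legs of $L\cap K$. This set omits $\bullet$ and the legs in the
monomial, so the pair is not exceptional by \eqref{eq:ih}. Hence
$2(d-e)\geq|L\cap K|-e'$, that is,
\begin{equation}\label{eq:count}
2e-e'\leq|L\cap J|-1
\end{equation}
Since $e'\leq e$, we get $R=R_0+R_1+R_2$ with $R_e$ homogeneous of degree $e$ in
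$(u,v)$.

By \eqref{eq:tri}, each $R_e$ vanishes separately on $\Sigma_a$ and $\Sigma_b$.
So $R_0=0$ and $R_1=\gamma\sum v_k+\gamma'\sum u_k$. The function $\gamma$ is the
coefficient of $v_k$ for every $k$, so it has the stated properties, and so does
$\gamma'$.

It remains to show that $R_2=0$. Otherwise \eqref{eq:count} implies that $c\in L$
and that each monomial of $R_2$ involves two distinct legs of $L$. Since $R_1$
vanishes on $\Sigma_c$, so does $R_2$. Take a generic $z\in\Sigma_\bullet$, any
$u,v$ with $\sum u_k=\sum v_k=0$, and $\zeta\in\Kin(\KB)$ with
$s_{\bullet k}(\zeta)=u_k+v_k$. By \eqref{eq:tri},
\[
R_2(tu,tv,z+t\zeta)=0
\]
for all small $t$, and the order $t^2$ gives $R_2(u,v,z)=0$. There is a spectator
$x\in K$, and $R_2$ does not depend on $u_x,v_x$. So the two conditions on $u,v$
can be dropped. Thus the coefficients of $R_2$ have an additional Adler zero at
$\bullet$. A nonzero coefficient then has $\nu\leq d-2$ and has Adler zeros on a
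set of $2d-3$ legs that omits two legs. This contradicts \eqref{eq:ih}.
\end{proof}

\begin{corollary}\label{cor:two}
Suppose $f\in\Sol$ has a pole along a triple with exactly two legs in $L$.
Then $|L|=n-1$, and $f$ also has a pole along a triple contained in $L$.
\end{corollary}
\begin{proof}
Here $|L\cap K|=2d-1$, so one of $\gamma,\gamma'$ forms an exceptional pair with
$L\cap K$. By \eqref{eq:ih} we have $K\subseteq L$. If $n=6$, then $K$ is the
required triple. If $n\geq8$, then $\gamma$ or $\gamma'$ is a nonzero multiple of
$A_{\KB}$, which has a pole along every triple in $K$. Then so do $R$ and $f$.
\end{proof}

In the setting of Lemma \ref{lem:ear} set $\rho^c_{ab}=\gamma-\gamma'$, so that
\[
R=\rho^c_{ab}\,s_{ac}\qquad\text{when }s_{ab}=0
\]
Set $\rho^c_{ab}=0$ if $f$ has no pole along the triple. Renaming $\bullet$ to $c$,
we view $\rho^c_{ab}$ as a function on $\Kin(I\setminus\{a,b\})$. The next lemma
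is close to the first orders of the double soft expansion in \cite{rodina}.

\begin{lemma}[Double soft relations]\label{lem:double}
Let $f\in\Sol$ and let $a,b\in L$ be distinct.
\begin{itemize}
\item[(i)] If $f$ has a pole of order at least $2$ along a triple $\{a,b,c\}$,
then $\rho^c_{ab}=0$.
\item[(ii)] If $f$ has at most a simple pole along each triple $\{a,b,c\}$,
then $\sum_c\rho^c_{ab}=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a generic $z\in\Sigma_a\cap\Sigma_b\simeq\Kin(I\setminus\{a,b\})$. Let $u,v$
be vectors indexed by $I\setminus\{a,b\}$, each with sum zero. Choose
$U\in\Sigma_b$ linearly in $u$ with $s_{ak}(U)=u_k$, and $V\in\Sigma_a$ linearly in
$v$ with $s_{bk}(V)=v_k$. Then
\[
\Phi(u,v)=f(z+U+V)
\]
vanishes for $u=0$ and for $v=0$. On this family $s_{ab}=0$ and $s_{abc}=u_c+v_c$.
The only channels that vanish at $z$ are the triples $\{a,b,c\}$. There are at
most two, and if there are two then they are incompatible. Since $f$ is local,
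\[
\Phi=N_0+\sum_c\frac{N_c}{(u_c+v_c)^{r_c}}
\]
where the sum is over the triples along which $f$ has a pole, $r_c$ is its order,
and $N_0,N_c$ are power series in $(u,v)$. On $u_c+v_c=0$ the series $N_c$ is the
leading coefficient. So for some constant $\kappa_c$,
\[
N_c=\rho^c_{ab}(z)\,u_c+\kappa_c(u_c+v_c)+\text{higher order}
\]
Each homogeneous part of $\Phi$ vanishes for $u=0$ and for $v=0$.

For (i) take the part of degree $1-r_c<0$ and set $u=0$. The triple $\{a,b,c\}$
contributes $\kappa_cv_c^{1-r_c}$, and nothing else has a pole along $v_c=0$.
So $\kappa_c=0$. Setting $v=0$ instead gives $\rho^c_{ab}(z)+\kappa_c=0$.

For (ii) the part of degree zero is a constant plus
$\sum_c\rho^c_{ab}(z)\,u_c/(u_c+v_c)$. Setting $u=0$ shows that the constant is
zero. Setting $v=0$ gives the claim.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $f\in\Sol$. Along a triple $J_i=\{i,i+1,i+2\}\subseteq L$ the function $f$ has
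at most a simple pole, with residue of the form $c_i\,s_{i,i+2}$. Here $c_i$ is
zero or a function with the properties of $\gamma$ in Lemma \ref{lem:ear}.
If also $J_{i+1}\subseteq L$, then
\begin{equation}\label{eq:chain}
c_i=c_{i+1}\qquad\text{on }\Kin(I\setminus\{i+1,i+2\})
\end{equation}
\end{corollary}
\begin{proof}
If the pole had order at least $2$, then by Lemma \ref{lem:double}(i) the leading
coefficient would vanish both for $s_{i,i+1}=0$ and for $s_{i,i+2}=0$. It would
then be zero, by Lemma \ref{lem:ear}. The pair $i,i+2$ lies in no other triple,
so Lemma \ref{lem:double}(ii) gives the form of the residue. The pair $i+1,i+2$
lies in $J_i$ and $J_{i+1}$, and for it the same lemma gives $-c_i+c_{i+1}=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}

We first show that the three-particle poles control all others.

\begin{lemma}[Key lemma]\label{lem:key}
If $f\in\Sol$ has no pole along any triple contained in $L$, then $f=0$.
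\end{lemma}
\begin{proof}
By Corollary \ref{cor:two}, $f$ has no pole along any triple with two or more legs
in $L$. By Lemma \ref{lem:vanish} it suffices to show that $f$ has no pole at all.
Suppose it has one along $I=J\sqcup K$. Name the halves so that $K$ contains a
spectator $x$, choose any $j\in J$, and use the parametrization $(q,z,y)$.

In the leading coefficient $R$, pick a monomial in $y$ of the lowest occurring
degree $e$, and let $C(q,z)\neq0$ be its coefficient. By Lemma \ref{lem:lead}, $C$
is a linear combination of products $p(q)p'(z)$ of local Laurent monomials with
\begin{equation}\label{eq:nu}
\nu(p)+\nu(p')\leq d-e
\end{equation}
and all poles of these monomials are poles of $f$. Let $L_J$ and $L_K$ be the legs
of $L\cap(J\setminus j)$ and of $L\cap K$ that do not occur in the chosen monomial.
Then
\[
|L_J|+|L_K|\geq|L\setminus j|-2e
\]
By \eqref{eq:gen}, $C$ vanishes if $q\in\Sigma_i$ with $i\in L_J$, and if
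$z\in\Sigma_k$ with $k\in L_K$.

If $j\in L$, then $C$ also vanishes on $\Sigma_j\times\Sigma_\bullet$. To see this,
take generic $q\in\Sigma_j$ and $z\in\Sigma_\bullet$, any $y$, and
$\zeta\in\Kin(\KB)$ with $s_{\bullet k}(\zeta)=\sum_iy_{ik}$ for $k\in K\setminus x$.
Then $R(q,z+t\zeta,ty)=0$ by \eqref{eq:gen}, and the order $t^e$ gives the claim.

Let $\mathcal P_0$ be the span of the monomials $p$ that occur in $C$. Let
$\mathcal P_1\subseteq\mathcal P_0$ be the subspace with Adler zeros at $L_J$, and
$\mathcal P_2\subseteq\mathcal P_1$ the subspace with a further Adler zero at $j$.
Define $\mathcal P_0'\supseteq\mathcal P_1'\supseteq\mathcal P_2'$ in the same way,
using $p'$, $L_K$ and $\bullet$. We have shown that
$C\in\mathcal P_1\otimes\mathcal P_1'$, and that
\[
C\in\mathcal P_2\otimes\mathcal P_1'+\mathcal P_1\otimes\mathcal P_2'
\qquad\text{if }j\in L
\]
Any two flags in a finite-dimensional vector space have a common adapted basis.
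Choose bases of $\mathcal P_0$ and $\mathcal P_0'$ adapted to the flags above and
to the filtrations by $\nu$. Now let $p\otimes p'$ be a product of basis elements
that occurs in $C$. It satisfies \eqref{eq:nu}, with $p\in\mathcal P_1$ and
$p'\in\mathcal P_1'$. If $j\in L$, then $p\in\mathcal P_2$ or $p'\in\mathcal P_2'$,
and accordingly we add $j$ to $L_J$ or $\bullet$ to $L_K$. In all cases
\[
|L_J|+|L_K|\geq2(d-e)+1>2\nu(p)+2\nu(p')
\]
So one of the two pairs is exceptional, and \eqref{eq:ih} applies:
\begin{itemize}
\item Suppose $(p,L_J)$ is exceptional. Since $L_J$ omits $\bullet$, we get
$J\subseteq L$. Either $J$ is a triple, or $p$ is a multiple of $A_{\JB}$. In both
cases $f$ has a pole along a triple in $J$.
\item Suppose $(p',L_K)$ is exceptional. Since $L_K$ omits $x$, we get
$K\setminus x\subseteq L$. Either $K$ is a triple, or $p'$ is a multiple of
$A_{\KB}$. In both cases $f$ has a pole along a triple in $K$.
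\end{itemize}
This triple has at least two legs in $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We argue by induction on $n$, noting that $2d+1\leq n$ forces $d\leq m-1$. For
$n=4$ there are no channels, and a nonzero polynomial with an Adler zero is not
constant, so $d=1$. Let $n\geq6$. We must show that $\Sol=0$ if $d<m-1$, and that
$\Sol=\C A_I$ if $d=m-1$. Let $f\in\Sol$, with residues as in Corollary
\ref{cor:chain}.

Suppose $d<m-1$. Consider a maximal run of three or more consecutive legs in $L$,
beginning at $i$. By Corollary \ref{cor:two}, $f$ has no pole along
$\{i-1,i,i+1\}$. So Lemma \ref{lem:double}(ii) for the pair $i,i+1$ gives $c_i=0$.
By \eqref{eq:chain}, the residues along all triples in the run are zero.
Hence $f=0$ by Lemma \ref{lem:key}.

Suppose $d=m-1$, and label the legs so that $L=\{1,\ldots,n-1\}$. By
\eqref{eq:chain} and Lemma \ref{lem:key}, the linear map $f\mapsto c_1$ is
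injective on $\Sol$. Since $0\neq A_I\in\Sol$, it suffices to show that its image
has dimension at most one. The function $c_1$ has $\nu\leq m-2$ and has Adler zeros
at $4,\ldots,n-1$. It has one at $\bullet$ as well, because \eqref{eq:chain}
identifies $\bullet$ with the leg $1$, at which $c_2$ has an Adler zero. This makes
$n-3=2(m-2)+1$ legs.
\begin{itemize}
\item If $n\geq8$, then $c_1$ is a multiple of the $(n-2)$-point amplitude by
\eqref{eq:ih}.
\item If $n=6$, then $c_1=\lambda s_{45}+\mu s_{56}$ for constants $\lambda,\mu$.
Applying \eqref{eq:chain} twice gives $c_3=\lambda s_{61}+\mu s_{12}$. The channel
$J_3$ is also the triple $\{6,1,2\}$, and the residue along it is $c_3s_{35}$.
So Lemma \ref{lem:double}(ii) for the pair $1,2$ reads
\[
(\lambda s_{45}+\mu s_{56})+\lambda s_{35}=0\qquad\text{on }\Kin(\{3,4,5,6\})
\]
The left hand side is $(\mu-\lambda)s_{34}$, hence $\lambda=\mu$.\qedhere
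\end{itemize}
\end{proof}

\appendix
\section{Permutation invariant counterexamples}\label{app:sym}

We show that for DBI and the special Galileon, and even $n\geq58$, the strong
conjecture fails also if permutation invariance is imposed.

Take $\Lambda_1,\ldots,\Lambda_4$ as in the proof of Theorem \ref{thm:main}(c). Let
$g$ be their product times the product of the $s_{ij}$ over a perfect matching of
$I\setminus\{a_1,\ldots,a_4\}$. It has an Adler zero at every leg, degree $m-14$,
and numerators of degree $m-2$. Define:
\begin{itemize}
\item $Y$, the sum of $g^2$ over all permutations of $I$. It is nonzero, being a
sum of squares of nonzero real rational functions.
\item $H$, the sum of $\prod s_{ij}$ over all perfect matchings of $I$. It has
degree $m$ and an Adler zero at every leg. To see that $H\neq0$, evaluate it on a
block diagonal matrix with blocks of sizes $4$ and $6$, where it is a product
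over the blocks. The block with $s_{12}=s_{34}=1$, $s_{13}=s_{24}=-1$ contributes
$2$. The block with $s_{i,j+3}=3\delta_{ij}-1$ for $i,j\leq3$ contributes $12$.
In both blocks, the entries not fixed by these formulas and symmetry are zero.
\item $E_l$, the sum of $1/s_J$ over all $J$ with $|J|=l$.
\end{itemize}
For $l=3$ and $l=5$, the functions
\[
Y\,E_l^{\,m-28}\quad\text{(DBI)}\qquad\qquad
H\,Y\,E_l^{\,m-27}\quad\text{(special Galileon)}
\]
are permutation invariant and have soft orders $2$ and $3$ at every leg. Their
degrees are $m$ and $2m-1$, and their numerators have degrees $2m-4$ and $3m-4$.
So they lie in the respective ansatz. Since $E_3$ and $E_5$ have different poles,
the two values of $l$ give linearly independent solutions in each theory.

\begin{thebibliography}{99}

\bibitem{art} N.~Arkani-Hamed, L.~Rodina and J.~Trnka,
\emph{Locality and unitarity of scattering amplitudes from singularities and gauge
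invariance}, Phys.\ Rev.\ Lett.\ 120 (2018) 231602, arXiv:1612.02797.

\bibitem{zeros} N.~Arkani-Hamed, Q.~Cao, J.~Dong, C.~Figueiredo and S.~He,
\emph{Hidden zeros for particle/string amplitudes and the unity of colored
scalars, pions and gluons}, JHEP 10 (2024) 231, arXiv:2312.16282.

\bibitem{br} J.~V.~Backus and L.~Rodina,
\emph{Emergence of unitarity and locality from hidden zeros at one-loop order},
Phys.\ Rev.\ Lett.\ 135 (2025) 131601, arXiv:2503.03805.

\bibitem{cknt} C.~Cheung, K.~Kampf, J.~Novotn\'y and J.~Trnka,
\emph{Effective field theories from soft limits of scattering amplitudes},
Phys.\ Rev.\ Lett.\ 114 (2015) 221602, arXiv:1412.4095.

\bibitem{soft} C.~Cheung, K.~Kampf, J.~Novotn\'y, C.-H.~Shen and J.~Trnka,
\emph{On-shell recursion relations for effective field theories},
Phys.\ Rev.\ Lett.\ 116 (2016) 041601.

\bibitem{knt} K.~Kampf, J.~Novotn\'y and J.~Trnka,
\emph{Tree-level amplitudes in the nonlinear sigma model},
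JHEP 05 (2013) 032, arXiv:1304.3048.

\bibitem{nr} A.~N\"utzi and M.~Reiterer,
\emph{Scattering amplitude annihilators}, arXiv preprint, May 2019.

\bibitem{oeis} The On-Line Encyclopedia of Integer Sequences, sequence A001858.

\bibitem{renyi} A.~R\'enyi, \emph{Some remarks on the theory of trees},
Publ.\ Math.\ Inst.\ Hungar.\ Acad.\ Sci.\ 4 (1959) 73--85.

\bibitem{rodina} L.~Rodina, \emph{Uniqueness from gauge invariance and the Adler
zero}, JHEP 09 (2019) 084, arXiv:1612.06342.

\bibitem{rsn} L.~Rodina, G.~Sellaroli and Y.~Ni (J.~Valenzuela),
\emph{A combinatorial origin of locality}, arXiv:2608.23008.

\end{thebibliography}
\end{document}
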